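# A short proof of the crest asymptotics of highest Whitham-type waves, for all $0<s<1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lien determined the leading behaviour at the crest of every derivative of a highest wave of a Whitham-type equation of order $-s$, for $0.35\le s<1$. That proof uses interval arithmetic and hypergeometric identities. We give a short, elementary proof that works for every $s\in(0,1)$. Its main step is a single convexity inequality for the differentiated equation.

## 1. Introduction

Let $\varphi$ be an even highest travelling wave of $\eta_t+(K*\eta+\eta^2)_x=0$, with a crest at the origin. Then $u=\varphi(0)-\varphi$ solves

$$
u(x)^2=\int_0^\infty \delta_x^2K(y)\,u(y)\,dy,\qquad \delta_x^2f(y):=f(y+x)-2f(y)+f(y-x). \tag{1}
$$

We work under the hypotheses of Lien [7].

**(K)** $K(x)=C|x|^{s-1}+R(x)$, where $C>0$ and $R$ is real analytic on $\mathbb R$. The kernel $K$ is even, positive, and convex on $(0,\infty)$. It decays exponentially, as do all its derivatives.

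**(U)** $u$ is a bounded, even, nonnegative solution of (1), with $u(0)=0$ and $u\not\equiv0$. For some $P\in(0,\infty]$ it is smooth on $\mathbb R\setminus P\mathbb Z$, and it is $P$-periodic if $P<\infty$. Here $P\mathbb Z=\{0\}$ if $P=\infty$. Finally, $u$ is nondecreasing on $[0,\nu]$ for some $\nu>0$.

In [7], $u$ is assumed to be "increasing" on $[0,\nu]$. We allow weak monotonicity and exclude only the zero solution.

**Theorem.** *Let $0<s<1$, and assume* (K) *and* (U). *Then for every integer $n\ge0$,*

$$
\lim_{x\downarrow0}\frac{u^{(n)}(x)}{x^{s-n}}=\frac C2\,\frac{\Gamma(s)^2}{\Gamma(2s)}\,(-1)^n\,\frac{\Gamma(n-s)}{\Gamma(-s)}.
$$

### Previous results

For the Whitham equation, where $s=\frac12$, Ehrnström and Wahlén [4] constructed a highest wave and showed that $u$ is comparable to $|x|^{1/2}$ near the crest. Highest waves of optimal regularity $C^s$ for other orders were obtained by Ørke [9] and by Hildrum and Xue [6]. Particular waves with exact leading asymptotics were constructed, with computer assistance, by Enciso, Gómez-Serrano and Vergara [5] for the Whitham equation and by Dahne [2] for the fractional KdV equations.

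For general solutions, Ehrnström, Mæhlen and Varholm [3] treated $s=\frac12$ and $n=0,1$. They observed that their method for $n=0$ fails below some $s_0\approx\frac13$, and that a new idea would be needed there.

The best previous result, and the only proof for all $n$ that I know of, is Lien's [7, Theorem 2.1]. It is the theorem above for $s\in[0.35,1)$. Its case $n=0$ rests on a sign condition verified by interval arithmetic on about 130,000 boxes. The passage to higher $n$, which is valid for any $s$ once the case $n=0$ is known, uses an eight-term difference identity, a bootstrap in Hölder exponents, and hypergeometric evaluations of the limiting integrals.

### What is new

We prove Lien's theorem without these tools, and we extend it to the remaining range $0<s<0.35$. The proof uses no result from the papers above, and the only special integral it needs is Euler's beta integral.

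Near the crest, put $g=u/x^s$ and $D=x\,\frac{d}{dx}$. Let $\beta$ be the claimed limit of $g$. After elementary upper and lower bounds, we prove two facts.

- Every $D^ng$ is bounded. This follows from one absorption argument, which uses only the integrability of the rescaled kernel.
- $\int_0(g-\beta)^2\,dx/x<\infty$. This follows by multiplying the differentiated equation, whose kernel is positive, by $1-s\beta x^{s-1}/u'$.

Taylor's formula then gives $g\to\beta$ and $D^ng\to0$ for $n\ge1$. The constants for $n\ge1$ therefore need no separate computation.

Several ingredients are borrowed. The positivity of the kernel acting on odd functions is exploited in [4]. Evaluating at running extrema, as in Lemma 2, is a device from [3]. The convex function in Lemma 4 is Volterra's Lyapunov function from population dynamics; see [10] for a nonlocal application, and [8] for the related relative entropy method. The last step is Barbălat's lemma [1], whose short proof we include.

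## 2. Reduction to the homogeneous kernel

Dividing $K$ and $u$ by $C$, we may assume that $C=1$. Put

$$
H(y)=|y|^{s-1},\qquad G(x,y)=H(y-x)-H(y+x),\qquad \beta=\frac{\Gamma(s)^2}{2\Gamma(2s)}.
$$

Thus $K=H+R$, and $G(x,y)>0$ for $x,y>0$. Since $K\in L^1$, equation (1) gives $u(x)^2\le\|u\|_\infty\|\delta_x^2K\|_{L^1}\to0$ as $x\to0$. So $u$ is continuous at $0$.

### Localisation

Take $a>0$ with $2a<\min(\nu,P)$. Take a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,a]$ and $\chi=0$ on $[2a,\infty)$. Define

$$
v(x)=\int_0^x\big(\chi u'+(1-\chi)H\big)\,dy,\qquad x\ge0 .
$$

Then $v$ is nondecreasing and is smooth on $(0,\infty)$. It equals $u$ on $[0,a]$ and equals $x^s/s+\text{const}$ on $[2a,\infty)$. For $0<x<a$, equation (1) reads

$$
v(x)^2=\int_0^\infty\delta_x^2H\;v\,dy+\rho(x), \tag{2}
$$

where

$$
\rho(x)=\int_0^\infty\delta_x^2R\;u\,dy+\int_a^\infty\delta_x^2H\;(u-v)\,dy .
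$$

All derivatives of $H$ and $R$ of order at least two are $O(y^{s-3})$ as $y\to\infty$. Hence the two integrands in $\rho$, and each of their $x$-derivatives, are $O((1+y)^{2s-3})$, locally uniformly in $|x|<a$. (For orders zero and one, use the mean value theorem.) This bound is integrable. So $\rho$ is smooth and even on $(-a,a)$, with

$$
\rho(0)=\rho'(0)=0,\qquad \rho''(0)=2\int_0^\infty(K''u-H''v)\,dy. \tag{3}
$$

Next we differentiate (2). We have

$$
\int_y^\infty\delta_x^2H=\int_{y-x}^yH-\int_y^{y+x}H=\int_0^xG(\xi,y)\,d\xi .
$$

By Fubini's theorem, the integral in (2) therefore equals $\int_0^xI(\xi)\,d\xi$, where

$$
I(x)=\int_0^\infty G(x,y)\,v'(y)\,dy .
$$

The function $I$ is continuous on $(0,\infty)$. Indeed, near $y=x$ the factor $v'$ is bounded and translation is continuous in $L^1$. Elsewhere dominated convergence applies, since $v'$ is integrable at $0$ and $Gv'=O(y^{2s-3})$ at infinity. Thus

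$$
2vv'=I+\rho'\qquad\text{on }(0,a). \tag{4}
$$

**Lemma 1.** *There is $c>0$ such that $u(x)u'(x)\ge cx$ for all small $x>0$.*

*Proof.* As $x\downarrow0$ we have $G(x,y)/x\to-2H'(y)$. Fatou's lemma and Tonelli's theorem give

$$
\liminf_{x\downarrow0}\frac{I(x)}{x}\ge-2\int_0^\infty H'v'\,dy=2\int_0^\infty H''v\,dy,
$$

where the value $+\infty$ is allowed. By (3) and (4),

$$
\liminf_{x\downarrow0}\frac{u(x)u'(x)}{x}\ge\int_0^\infty K''u\,dy .
$$

On $(0,\infty)$ the function $K''$ is nonnegative, analytic and not identically zero, so its zeros are isolated. By (U), $u$ is nonnegative and is positive on some interval. Hence the last integral is positive. ∎

The statement of Lemma 1 does not involve $a$. We now fix $a$ so small that its inequality holds on $(0,2a]$, and we put $b=a/2$. Then $v'>0$ on $(0,\infty)$. Also, since $\rho'(x)=O(x)$ on $(0,b]$, Lemma 1 and (4) give a constant $A>0$ such that

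$$
I\le A\,vv'\qquad\text{on }(0,b]. \tag{5}
$$

### Scale-invariant form

On $(0,\infty)$ define

$$
D=x\frac{d}{dx},\qquad g=x^{-s}v,\qquad w=x^{1-s}v'=sg+Dg .
$$

The functions $g$ and $w$ are smooth and positive. For $x\ge2a$ we have $w=1$ and $g=1/s+\text{const}\cdot x^{-s}$. So $1/w$ and each $D^ng$ are bounded on $[\varepsilon,\infty)$, for every $\varepsilon>0$.

Write $(\psi\star f)(x)=\int_0^\infty\psi(t)f(tx)\,dt$, and set

$$
\phi(t)=t^s\,\delta_1^2H(t),\qquad k(t)=t^{s-1}G(1,t)>0,\qquad r=x^{-2s}\rho .
$$

Substituting $y=tx$ in (2), (4) and (5), we obtain on $(0,b]$

$$
g^2=\phi\star g+r, \tag{6}
$$

$$
2gw=k\star w+O(x^{2-2s}), \tag{7}
$$

$$
k\star w\le A\,gw. \tag{8}
$$

By (3), $\rho/x^2$ is smooth on $(-a,a)$, so each $D^nr$ is bounded on $(0,b]$.

As $t\downarrow0$ we have $\phi=O(t^{2s-1})$ and $k=O(t^s)$. Both kernels are $O(|t-1|^{s-1})$ near $t=1$ and $O(t^{2s-3})$ at infinity. Therefore

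$$
\int_0^\infty|\phi(t)|\,(1+t^{-s})\,dt<\infty,\qquad\int_0^\infty k(t)\,(1+|\log t|)\,dt<\infty. \tag{9}
$$

Finally, for $N>1$,

$$
\int_0^Nk\,dt=\int_0^1\big(t(1-t)\big)^{s-1}dt+\int_1^N\big(t(t-1)\big)^{s-1}dt-\int_0^N\big(t(t+1)\big)^{s-1}dt .
$$

The first term on the right is Euler's beta integral, which equals $2\beta$. After a shift by $1$, the other two combine to $-\int_{N-1}^N(t(t+1))^{s-1}dt$, which tends to $0$ as $N\to\infty$. Hence

$$
\int_0^\infty k\,dt=2\beta. \tag{10}
$$

## 3. Bounds

**Lemma 2.** *There are constants $m,M>0$ such that $m\le g\le M$ and $w\ge m$ on $(0,\infty)$.*

*Proof.* Suppose that $g$ is unbounded. For large $j$, let $x_j$ maximise $g$ on $[1/j,\infty)$. Then $g(x_j)\to\infty$ and $x_j\to0$. For $t\ge1$ we have $g(tx_j)\le g(x_j)$. For $t\le1$ we have $g(tx_j)\le t^{-s}g(x_j)$, because $v$ is increasing. So (6) gives

$$
g(x_j)^2\le g(x_j)\int_0^\infty|\phi(t)|\,(1+t^{-s})\,dt+O(1),
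$$

which is impossible by (9). Thus $g\le M$ for some $M$.

Suppose next that $\inf w=0$. Let $x_j$ now minimise $w$ on $[1/j,\infty)$. Then $w(x_j)\to0$ and $x_j\to0$. For large $j$, (8) gives

$$
w(x_j)\int_1^\infty k\,dt\le(k\star w)(x_j)\le A\,g(x_j)\,w(x_j).
$$

It follows that $g(x_j)\ge c_0:=A^{-1}\int_1^\infty k\,dt>0$, and also that $(k\star w)(x_j)\to0$.

Let $0<\varepsilon<1$. Since $v(x)=v(\varepsilon x)+\int_{\varepsilon x}^xv'$ and $G(1,\cdot)$ is increasing on $(0,1)$,

$$
g(x)=\varepsilon^sg(\varepsilon x)+\int_\varepsilon^1t^{s-1}w(tx)\,dt\le\varepsilon^sM+\frac{(k\star w)(x)}{G(1,\varepsilon)} .
$$

Taking $x=x_j$ and letting $j\to\infty$ gives $c_0\le\varepsilon^sM$, which is false for small $\varepsilon$.

Hence $m:=\inf w>0$. Finally, $g(x)=\int_0^1t^{s-1}w(tx)\,dt\ge m$. ∎

**Lemma 3.** *For every $n\ge0$, $D^ng$ is bounded on $(0,\infty)$. In particular, $w$ is bounded.*

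*Proof.* The case $n=0$ is contained in Lemma 2. Assume that $g,\dots,D^ng$ are bounded, and put $f=D^ng$. For $0<h<1$ and any function $p$, write $\Delta p(x)=p(x)-p(e^{-h}x)$. Then $\Delta p=O(h)$ whenever $Dp$ is bounded. All $O(h)$ terms below are uniform in $x$.

First we claim that

$$
|\Delta D^n(g^2)|\ge2m\,|\Delta f|-O(h). \tag{11}
$$

For $n=0$ this follows from $\Delta(g^2)(x)=\big(g(x)+g(e^{-h}x)\big)\Delta g(x)$. For $n\ge1$, Leibniz's rule shows that $D^n(g^2)-2gf$ is a polynomial in $g,\dots,D^{n-1}g$. Each of these functions is bounded and has bounded $D$-derivative. So $\Delta D^n(g^2)=2g\,\Delta f+O(h)$, and (11) follows.

Now split $\phi=\phi_0+\phi_1$, with $\|\phi_0\|_{L^1}\le m$ and $\phi_1\in C_c^\infty(0,\infty)$. Integration by parts shows that $D(\phi_1\star f)=-(t\phi_1)'\star f$, which is bounded. Also $\Delta(\phi_0\star f)=\phi_0\star\Delta f$. Hence

$$
|\Delta(\phi\star f)|\le m\,\|\Delta f\|_\infty+O(h). \tag{12}
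$$

The induction hypothesis lets us differentiate (6) under the integral sign $n$ times. This gives $D^n(g^2)=\phi\star f+D^nr$ on $(0,b]$. Applying $\Delta$ and using (11) and (12), we obtain

$$
2m\,|\Delta f(x)|\le m\,\|\Delta f\|_\infty+O(h)
$$

for $x\le b$. The same inequality holds for $x>b$, because $Df$ is bounded on $[b/e,\infty)$.

Since $\|\Delta f\|_\infty\le2\|f\|_\infty<\infty$, we may take the supremum over $x$ and absorb the first term on the right. Thus $\|\Delta f\|_\infty=O(h)$. Dividing by $h$ and letting $h\downarrow0$ shows that $Df$ is bounded. ∎

## 4. The convexity inequality

**Lemma 4.** $\displaystyle\int_0^b(g-\beta)^2\,\frac{dx}{x}<\infty$.

*Proof.* By (7) and (10), for $0<x\le b$,

$$
2\big(g(x)-\beta\big)\,w(x)=\int_0^\infty k(t)\big(w(tx)-w(x)\big)\,dt+O(x^{2-2s}). \tag{13}
$$

Let $F(z)=z-s\beta\log z$ and $E=F\circ w$. By Lemmas 2 and 3, both $E$ and $F'(w)=1-s\beta/w$ are bounded on $(0,\infty)$.

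Multiply (13) by $F'(w(x))$. Since $w=sg+Dg$, the left side becomes

$$
2(g-\beta)(w-s\beta)=2s(g-\beta)^2+D\big[(g-\beta)^2\big].
$$

On the right side, use $k>0$ and the convexity inequality $F'(p)(q-p)\le F(q)-F(p)$. The result is

$$
2s(g-\beta)^2+D\big[(g-\beta)^2\big]\le\int_0^\infty k(t)\big(E(tx)-E(x)\big)\,dt+O(x^{2-2s}). \tag{14}
$$

Integrate (14) over $(\varepsilon,b)$ against $dx/x$. The term $D[(g-\beta)^2]$ contributes boundary values, which are bounded uniformly in $\varepsilon$. The error term is integrable because $s<1$. The remaining term on the right telescopes:

$$
\left|\int_\varepsilon^b\big(E(tx)-E(x)\big)\frac{dx}{x}\right|
=\left|\int_b^{tb}E\,\frac{dx}{x}-\int_\varepsilon^{t\varepsilon}E\,\frac{dx}{x}\right|
\le2\,\|E\|_\infty\,|\log t| .
$$

By Fubini's theorem and (9), its contribution is also bounded uniformly in $\varepsilon$. Letting $\varepsilon\downarrow0$ proves the lemma. ∎

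## 5. Proof of the theorem

We use Barbălat's lemma in the following form: *if $p\in C^2(0,b)$ has a finite limit at $0$ and $D^2p$ is bounded, then $Dp(x)\to0$ as $x\downarrow0$.* Indeed, Taylor's formula in the variable $\log x$ gives, for every $h>0$,

$$
|Dp(x)|\le\frac{|p(x)-p(e^{-h}x)|}{h}+\frac h2\,\|D^2p\|_\infty ,
$$

and we let first $x\downarrow0$ and then $h\downarrow0$.

By Lemmas 3 and 4, this applies to $p(x)=\int_0^x(g(y)-\beta)^2\,dy/y$, and it gives $g\to\beta$. By Lemma 3, it then applies successively to $p=g,\ Dg,\ D^2g,\dots$. Hence, as $x\downarrow0$,

$$
g\to\beta,\qquad D^jg\to0\quad\text{for every }j\ge1 .
$$

On $(0,a)$ we have $u=x^sg$. Since $\frac{d}{dx}(x^\lambda f)=x^{\lambda-1}(D+\lambda)f$, it follows that

$$
x^{n-s}u^{(n)}(x)=\Big(\prod_{j=0}^{n-1}(D+s-j)\Big)g(x)\;\longrightarrow\;\beta\prod_{j=0}^{n-1}(s-j)=\beta\,(-1)^n\,\frac{\Gamma(n-s)}{\Gamma(-s)} .
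$$

Restoring the factor $C$ completes the proof. ∎
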